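\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,enumerate,boxedminipage}
\usepackage[T1]{fontenc}
\newcommand{\dec}{{\sc DEC}}
\newcommand{\mdtsp}{{\sc Multi-Depot TSP}}
\newcommand{\opt}{{\rm opt}}
\newcommand{\cost}{{\rm cost}}

\title{Eulerian Completion with Depots:\\ Multi-Depot TSP Below Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The metric \mdtsp{} asks for closed tours of minimum total length, one from each of $d$ given depots, that together visit all clients. Doubling a minimum spanning forest gives a $2$-approximation. As far as we know, every earlier algorithm with a smaller constant ratio needs time exponential in~$d$. We treat the problem as a graph modification problem, in which edges are added until every component is Eulerian and contains a depot. For an arbitrary number of depots, we give deterministic polynomial-time algorithms with ratio
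\begin{itemize}
\item $1+1/\sqrt2<1.7072$ in every metric;
\item $3/2$ in the shortest-path metric of an unweighted graph.
\end{itemize}
The first result also holds for the multi-depot {\sc Rural Postman} problem, in which given edges must be traversed. Both algorithms add a minimum $T$-join to a forest. The forest is chosen so that the cost of gluing together the tours of an optimal solution can be paid for by counting components.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many routing problems ask for a cheapest way of adding edges to a graph so that it becomes Eulerian. Such a problem has two constraints, one on the parity of the degrees and one on connectivity. The first alone is solved by a minimum $T$-join~\cite{EJ73} and the second alone by a minimum spanning tree. Christofides~\cite{Ch76} and Serdyukov~\cite{Se78} combined the two into a $3/2$-approximation for the metric {\sc Travelling Salesman} problem (TSP). The same ratio can be achieved when some edges must be traversed, as in the {\sc Rural Postman} problem~\cite{Ja92}. For both problems, ratios very slightly below $3/2$ are now known~\cite{KKO21,LLLXY26}.

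Much less is known when vehicles start from several places. In the \mdtsp{} we are given a metric space whose points are $d$ \emph{depots} and a number of \emph{clients}. Every depot sends out one closed tour, which may be trivial. Every client must be visited, and the total length is to be minimized. Rathinam et al.~\cite{RSD07} obtained ratio~$2$ by doubling a minimum forest that connects each client to a depot. Xu et al.~\cite{XXR11} proved that adding a minimum $T$-join to this forest gives ratio $2-1/d$, and that this is tight.

Later work achieved better ratios at the price of a running time exponential in~$d$. Xu and Rodrigues~\cite{XR15} obtained ratio $3/2$ in time $n^{O(d)}$. For fixed $d$, Traub et al.~\cite{TVZ22} reduced the problem to TSP with an arbitrarily small loss. Deppert et al.~\cite{DKM23} gave a randomized $(3/2+\varepsilon)$-approximation in time $(1/\varepsilon)^{O(d\log d)}n^{O(1)}$. For \emph{graphic} metrics, that is, shortest-path metrics of connected unweighted graphs, they obtained ratio $3/2$ in time $2^dn^{O(1)}$. To the best of our knowledge, it has remained open whether any constant ratio below~$2$ can be achieved in polynomial time when $d$ is part of the input.

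\paragraph{\bf Our Contribution.}
We answer this question in the affirmative. Our result holds for the following more general problem, where $c(G)$ and $c(A)$ denote total lengths.

\begin{center}
\begin{boxedminipage}{.99\textwidth}
\begin{tabular}{rp{.8\textwidth}}
\dec: & {\sc Depot Eulerian Completion}\\
\textit{Instance:} & A finite set $V$ with a rational metric $c$, a non-empty set $D\subseteq V$ of depots, and a multigraph $G$ on $V$ in which the length of each edge is at least the distance between its ends.\\
\textit{Task:} & Find a multiset $A$ of pairs of vertices such that every component of $G+A$ is Eulerian and contains a depot, minimizing $\cost(A)=c(G)+c(A)$.
\end{tabular}
\end{boxedminipage}
\end{center}

The \mdtsp{} is the case in which $G$ has no edges. The multi-depot {\sc Rural Postman} problem is the case in which $G$ consists of the edges to be traversed and $c$ is the distance in the road network.

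In Section~\ref{sec:general} we give a $(1+1/\sqrt2)$-approximation algorithm for \dec. We also show that its ratio can be brought close to $3/2$ when every tour of an optimal solution is long compared with its edges. In Section~\ref{sec:graphic} we give a $3/2$-approximation algorithm for the graphic \mdtsp, which removes the factor $2^d$ from the result of Deppert et al. Table~\ref{tab} compares these results with earlier ones.

\begin{table}[htb]
\begin{center}
\begin{tabular}{l|l|l|l}
Metric\; & \;Ratio & \;Time & \;Reference\\ \hline
general & \;$2-1/d$ & \;polynomial & \;\cite{XXR11}\\
general & \;$3/2$ & \;$n^{O(d)}$ & \;\cite{XR15}\\
general & \;$3/2+\varepsilon$ & \;$(1/\varepsilon)^{O(d\log d)}n^{O(1)}$, randomized\; & \;\cite{DKM23}\\
general & \;$1+1/\sqrt2$\; & \;polynomial & \;Theorem~\ref{thm:main}\\ \hline
graphic & \;$3/2$ & \;$2^dn^{O(1)}$ & \;\cite{DKM23}\\
graphic & \;$3/2$ & \;polynomial & \;Theorem~\ref{thm:graphic}
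\end{tabular}
\end{center}
\caption{Approximation algorithms for the \mdtsp{} with $n$ points, of which $d$ are depots.}\label{tab}
\end{table}

Our approach resembles the work of Dabrowski, Golovach, van 't Hof and Paulusma~\cite{DGHP16} on editing unweighted graphs to Eulerian graphs. They repair parities with a minimum $T$-join and then glue the components together. They pay for the gluing by a counting argument: a component that needs no parity repair must still be met by two edges of every solution. We apply a similar count at every length scale, and use it to pay for gluing the components of an unknown optimal solution.

Such gluing is needed because an optimal solution may be disconnected, so that half of it need not contain the required $T$-join. For example, take a cycle of $N$ clients with edges of length~$1$, and give each client its own depot by a pendant edge of length $1-\varepsilon$. The minimum forest consists of the pendant edges, and repairing parities doubles all of them. This costs $2(1-\varepsilon)N$, whereas the optimum is at most $N+2$. We therefore penalize an edge that attaches a component to a part of the forest that reached a depot much earlier. The penalty has a parameter $\kappa\in[0,1]$, and the best value for our analysis is $\kappa=\sqrt2-1$.

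\medskip\noindent
Two ingredients come from earlier work. Bounding a $T$-join by half of an optimal solution plus forest edges between its tours is the method of Xu et al.~\cite{XXR11}. Our forest construction interpolates between Kruskal's algorithm ($\kappa=0$) and the moat-growing algorithm of Goemans and Williamson~\cite{GW95} ($\kappa=1$), and our lower bound is a moat-packing argument of their kind. What is new is the choice of the forest, together with an analysis in which the cost of gluing does not depend on the number of depots.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite, undirected and loopless, and they may have multiple edges. We write $n=|V|$. For a multiset $A$ of pairs of vertices, $G+A$ is obtained from $G$ by adding an edge of length $c(uv)$ for each $uv\in A$. A multigraph is \emph{even} if all its degrees are even, and \emph{Eulerian} if it is also connected. In particular, an isolated vertex is Eulerian. In an even multigraph, the number of edges leaving any set of vertices is even.

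A multiset $A$ is a \emph{solution} if $G+A$ is even and each of its components contains a depot. We denote the minimum cost of a solution by $\opt$.

Suppose that $G$ has no edges. Then every feasible family of tours is a solution. Conversely, given a solution, we can shortcut an Euler tour of each component, keep one of its depots, and give the other depots trivial tours. This does not increase the length. Hence this case is indeed the \mdtsp.

For $T\subseteq V$, a \emph{$T$-join} is a set of edges whose odd-degree vertices are exactly those in~$T$. A multigraph contains a $T$-join if and only if each of its components has an even number of vertices in~$T$. By a \emph{minimum $T$-join} we mean one of minimum length in the complete graph on $V$ with lengths~$c$. It is no longer than any $T$-join in a multigraph $G+A$: replace each edge of the latter by the pair of its ends, and cancel parallel edges in pairs. We use the following result of Edmonds and Johnson.

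\begin{lemma}[\cite{EJ73}]\label{lem:join}
If $|T|$ is even, then a minimum $T$-join can be found in $O(n^3)$ time.
\end{lemma}

Call a set $F$ of pairs of vertices a \emph{connector} if every component of $G+F$ contains a depot. Let $T_F$ be the set of odd-degree vertices of $G+F$, and let $J_F$ be a minimum $T_F$-join. Then the multiset $F+J_F$ is a solution. Both of our algorithms return a solution of this form.

Given a solution $A$, we say that a set $R$ of pairs \emph{glues $A$ for $F$} if every component of $G+F$ is contained in a component of $G+A+R$. The next lemma gives the two bounds on $J_F$ that we need.

\begin{lemma}\label{lem:glue}
Let $F$ be a connector, let $A$ be a solution, and let $R$ glue $A$ for~$F$. Then
\begin{enumerate}[(i)]
\item $c(J_F)\le c(G)+c(F)$;
\item $c(J_F)\le \frac12\cost(A)+c(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges of $G+F$ form a $T_F$-join, which proves~(i).

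Each component of $G+F$ has an even number of vertices in $T_F$. The vertex set of each component of $G+A+R$ is a union of vertex sets of components of $G+F$. Hence $G+A+R$ contains a $T_F$-join~$J_1$. Let $J_2$ be the symmetric difference of $J_1$ and the edge set of $G+A$, where parallel edges are regarded as distinct. As $G+A$ is even, $J_2$ is also a $T_F$-join. Every edge of $G+A$ lies in exactly one of $J_1$ and $J_2$, so $c(J_1)+c(J_2)\le\cost(A)+2c(R)$. The shorter of the two joins proves~(ii).\qed
\end{proof}

\section{General Metrics}\label{sec:general}

Throughout this section we fix $\kappa\in[0,1]$ and write
\[
\mu=\frac{1-\kappa}{1+\kappa},\qquad\text{so that}\qquad 1-\mu=\frac{2\kappa}{1+\kappa}\quad\text{and}\quad\frac{1-\mu}{1+\mu}=\kappa .
\]
In Section~\ref{s-forest} we construct a connector. In Section~\ref{s-bounds} we compare it with an optimal solution and derive the approximation ratio.

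\subsection{The Connector}\label{s-forest}

We start with $F=\emptyset$. A component of $G+F$, and each vertex in it, is \emph{closed} if the component contains a depot, and \emph{open} otherwise. Each closed vertex $u$ has a \emph{height} $a(u)$. The vertices that are closed at the start have height~$0$. There are two kinds of \emph{candidates}, each with a \emph{key}.
\begin{itemize}
\item A pair $uv$ whose ends lie in different open components is a \emph{merging} candidate. Its key is $c(uv)$.
\item A pair $uv$ with $u$ closed and $v$ open is an \emph{attaching} candidate. Its key is $(1+\kappa)\,c(uv)-\kappa\, a(u)$.
\end{itemize}
While there is an open component, we add a candidate of minimum key to~$F$, breaking ties arbitrarily. If it is an attaching candidate with key~$t$, then every vertex that has just become closed receives height~$t$.

A candidate always exists, because $D\neq\emptyset$. Each step reduces the number of open components by exactly one, so after fewer than $n$ steps $F$ is a connector.

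\begin{lemma}\label{lem:mono}
The keys of the chosen candidates are non-negative and form a non-decreasing sequence.
\end{lemma}

\begin{proof}
All keys are non-negative at the start. Consider a step with key~$t$. Before this step every candidate had key at least~$t$. The only candidates that receive a new key are the pairs $uv$ where $u$ has just become closed and $v$ is still open. Such a pair was a merging candidate, so $c(uv)\ge t$. Its new key is $c(uv)+\kappa(c(uv)-t)\ge t$.\qed
\end{proof}

For $\tau\geq0$, the state \emph{at time $\tau$} is the state after all steps with key at most~$\tau$. By Lemma~\ref{lem:mono}, every candidate at time $\tau$ has key greater than~$\tau$, and a vertex $v$ is open at time $\tau$ if and only if $a(v)>\tau$.

Let $p(\tau)$ be the number of open components at time~$\tau$. This is the number of steps with key greater than~$\tau$. Hence the sum $P$ of the keys of all chosen candidates satisfies
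\[
P=\int_0^\infty p(\tau)\,d\tau .
\]
From now on $F$ denotes the final connector. For $uv\in F$, let $\Delta(uv)=|a(u)-a(v)|$, and let $\Delta=\sum_{e\in F}\Delta(e)$.

\begin{lemma}\label{lem:forest}
The following statements hold.
\begin{enumerate}[(i)]
\item $c(F)=P-\frac{\kappa}{1+\kappa}\Delta$.
\item $c(uv)\le\min\{a(u),a(v)\}+\frac{1}{1+\kappa}\Delta(uv)$ for every $uv\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $uv\in F$ be chosen with key~$t$. If it was a merging candidate, then $u$ and $v$ become closed together in a later step. Hence $c(uv)=t\le a(u)=a(v)$ and $\Delta(uv)=0$.

If it was an attaching candidate with $u$ closed, then $a(u)\le t=a(v)$ and $a(v)=(1+\kappa)c(uv)-\kappa a(u)$. Therefore
\[
c(uv)=t-\frac{\kappa}{1+\kappa}\Delta(uv)=a(u)+\frac{1}{1+\kappa}\Delta(uv).
\]
In both cases (ii) holds and $c(uv)=t-\frac{\kappa}{1+\kappa}\Delta(uv)$. Summing over $F$ gives~(i).\qed
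\end{proof}

The next lemma bounds the length of an arbitrary pair from below. For distinct vertices $u$ and $v$, define
\[
w_\tau(uv)=\begin{cases}
1 & \text{if $uv$ is a merging candidate at time $\tau$,}\\[2pt]
\frac{1}{1+\kappa} & \text{if $uv$ is an attaching candidate at time $\tau$,}\\[2pt]
0 & \text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:pair}
For all distinct $u,v\in V$ we have $c(uv)\ge\int_0^\infty w_\tau(uv)\,d\tau$.
\end{lemma}

\begin{proof}
Assume that $a(u)\le a(v)$. The times at which $uv$ is a merging candidate form a possibly empty interval $[0,\tau_0)$ with $\tau_0\le a(u)$. At each of these times its key $c(uv)$ exceeds the current time, so $c(uv)\ge\tau_0$. The times at which $uv$ is an attaching candidate form the interval $[a(u),a(v))$.

If $a(u)=a(v)$, then the integral equals $\tau_0$ and we are done. Suppose that $a(u)<a(v)$. Then $u$ and $v$ never lie in the same open component, so $\tau_0=a(u)$. The key of $uv$ exceeds every time in $[a(u),a(v))$, which means that $(1+\kappa)c(uv)-\kappa a(u)\ge a(v)$. Equivalently,
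\begin{equation}\label{eq:rise}
c(uv)\ge a(u)+\frac{a(v)-a(u)}{1+\kappa}.
\end{equation}
The right-hand side is the value of the integral.\qed
\end{proof}

\subsection{The Approximation Ratio}\label{s-bounds}

Fix an optimal solution $A^*$, and let $\mathcal B$ be the set of components of $G+A^*$. For $B\in\mathcal B$, let $h(B)$ be the maximum height of a vertex of~$B$, and let
\[
H=\sum_{B\in\mathcal B}h(B).
\]
The quantity $H$ appears in both of the next two lemmas. The first is the counting argument, and it shows that a large $H$ makes the connector cheap. The second shows that the cost of gluing is controlled by $H$ and~$\Delta$.

\begin{lemma}\label{lem:lower}
$c(A^*)\ge P+\mu H$.
\end{lemma}

\begin{proof}
Fix a time~$\tau$. Let $x$ be the number of edges of $A^*$ that join two different open components, and let $y$ be the number that have exactly one open end. Edges are counted with multiplicity.

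An open component contains no depot, so at least one edge of $G+A^*$ leaves it. As $G+A^*$ is even, at least two edges do. These belong to $A^*$, because no edge of $G$ leaves a component of the current graph. Summing over all open components gives
\[
2x+y\ge 2p(\tau).
\]

Let $b(\tau)$ be the number of components $B\in\mathcal B$ with $h(B)>\tau$. Such a component contains an open vertex. It also contains a closed vertex, namely a depot. Since $B$ is Eulerian, at least two of its edges join an open vertex to a closed one, and again these belong to~$A^*$. Hence $y\ge 2b(\tau)$.

As $\frac1{1+\kappa}=\frac12+\frac\mu2$, we find that
\[
\sum_{e\in A^*}w_\tau(e)=x+\frac{y}{1+\kappa}=\Bigl(x+\frac y2\Bigr)+\frac{\mu y}{2}\ge p(\tau)+\mu\, b(\tau).
\]
We integrate over $\tau$. By Lemma~\ref{lem:pair}, the integral of the left-hand side is at most $c(A^*)$. The integral of $p$ is $P$, and the integral of $b$ is~$H$.\qed
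\end{proof}

\begin{lemma}\label{lem:R}
There is a set $R\subseteq F$ that glues $A^*$ for $F$ and satisfies $c(R)\le H+\frac{1}{1+\kappa}\Delta$.
\end{lemma}

\begin{proof}
Contract every $B\in\mathcal B$ to a single node in $G+A^*+F$, and let $R\subseteq F$ be the edge set of a maximal forest in the resulting multigraph. Then $G+A^*+R$ and $G+A^*+F$ have the same components as vertex sets. Hence $R$ glues $A^*$ for~$F$.

Choose a root in each tree of this forest, and assign each $e\in R$ to its end node $B_e$ that is farther from the root. Distinct edges are assigned to distinct nodes. Since $e$ has an end in $B_e$, Lemma~\ref{lem:forest}~(ii) gives
\[
c(e)\le h(B_e)+\frac{1}{1+\kappa}\Delta(e).
\]
Summing over $R$ completes the proof.\qed
\end{proof}

We now obtain two bounds on the cost of the same solution. The quantities $H$ and $\Delta$ increase the first bound and decrease the second.

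\begin{lemma}\label{lem:two}
The solution $A=F+J_F$ satisfies
\begin{align}
\cost(A)&\le \tfrac32\,\opt+(1-\mu)H+\mu\Delta,\label{eq:one}\\
\cost(A)&\le 2\,\opt-2\mu H-(1-\mu)\Delta.\label{eq:two}
\end{align}
\end{lemma}

\begin{proof}
We have $\cost(A)=c(G)+c(F)+c(J_F)$ and $\opt=c(G)+c(A^*)$. By Lemmas~\ref{lem:forest}~(i) and~\ref{lem:lower},
\begin{equation}\label{eq:F}
c(G)+c(F)\le\opt-\mu H-\frac{\kappa}{1+\kappa}\Delta .
\end{equation}
By Lemmas~\ref{lem:glue}~(ii) and~\ref{lem:R},
\[
c(J_F)\le\tfrac12\,\opt+H+\frac{1}{1+\kappa}\Delta .
\]
Adding these two inequalities gives~\eqref{eq:one}. By Lemma~\ref{lem:glue}~(i), $\cost(A)$ is also at most twice the left-hand side of~\eqref{eq:F}. As $\frac{2\kappa}{1+\kappa}=1-\mu$, this gives~\eqref{eq:two}.\qed
\end{proof}

Our main result follows by taking a convex combination of the two bounds.

\begin{theorem}\label{thm:main}
\dec{} has a deterministic polynomial-time approximation algorithm with ratio $1+1/\sqrt2$. In particular, this holds for the metric \mdtsp{} and the multi-depot {\sc Rural Postman} problem with any number of depots.
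\end{theorem}

\begin{proof}
The algorithm constructs $F$ and returns $A=F+J_F$. Let $q=\max\{\kappa,\mu\}$. We multiply \eqref{eq:one} by $1-q$ and \eqref{eq:two} by $q$, and add the results. The coefficient of $H$ is
\[
(1-q)(1-\mu)-2q\mu=(1+\mu)(\kappa-q)\le0,
\]
and the coefficient of $\Delta$ is
\[
(1-q)\mu-q(1-\mu)=\mu-q\le 0 .
\]
Since $H$ and $\Delta$ are non-negative, we obtain
\begin{equation}\label{eq:ratio}
\cost(A)\le\frac{3+\max\{\kappa,\mu\}}{2}\,\opt .
\end{equation}
For $\kappa=\sqrt2-1$ we have $\mu=\kappa$, and the ratio is $1+1/\sqrt2$.

The construction of $F$ has fewer than $n$ steps, each of which examines $O(n^2)$ pairs. Every key is obtained from the input distances by at most $n$ applications of maps of the form $z\mapsto(1+\kappa)c(uv)-\kappa z$. It therefore has the form $r+s\sqrt2$ for rationals $r$ and $s$ of polynomial size, and two keys can be compared exactly in polynomial time. Finally, $J_F$ can be found in polynomial time by Lemma~\ref{lem:join}.\qed
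\end{proof}

If rational arithmetic is preferred, then $\kappa=5/12$ gives ratio $41/24<1.7084$ by~\eqref{eq:ratio}.

We end this section with two consequences. The first shows that the loss compared with $3/2$ can be charged to one edge of each optimal tour.

\begin{corollary}\label{cor:long}
For $B\in\mathcal B$, let $\ell(B)$ be the maximum length of an edge of $A^*$ in~$B$, or $0$ if there is no such edge. For $\kappa=1$, the algorithm returns a solution of cost at most $\frac32\,\opt+2\sum_{B\in\mathcal B}\ell(B)$.
\end{corollary}

\begin{proof}
As $\mu=0$, inequality~\eqref{eq:one} gives $\cost(A)\le\frac32\,\opt+H$. Let $B\in\mathcal B$ with $h(B)>0$. Since $B$ is connected and contains a depot, it has an edge $uv$ with $a(u)<a(v)=h(B)$. This edge belongs to $A^*$, because the ends of an edge of $G$ have the same height. By~\eqref{eq:rise} we have $c(uv)\ge h(B)/2$, so $h(B)\le2\ell(B)$.\qed
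\end{proof}

In particular, the ratio is at most $3/2+2\varepsilon$ if $\ell(B)\le\varepsilon\, c(B)$ for every $B\in\mathcal B$. The second consequence concerns depots that must be paid for.

\begin{corollary}\label{cor:fees}
Ratio $1+1/\sqrt2$ can also be achieved for the \mdtsp{} in which each depot $r$ costs a fee $f(r)\ge0$ if its tour is non-trivial.
\end{corollary}

\begin{proof}
Set $f(v)=0$ for every client~$v$, and let $c'(uv)=c(uv)+\frac12(f(u)+f(v))$ for distinct $u$ and $v$. Then $c'$ is a metric. After shortcutting, each non-trivial tour visits exactly one depot, exactly once. Its length under $c'$ is then its length under $c$ plus the fee of that depot. Hence we can apply Theorem~\ref{thm:main} to~$c'$.\qed
\end{proof}

\section{Graphic Metrics}\label{sec:graphic}

In this section $G$ has no edges and $c$ is the shortest-path metric of a connected unweighted graph $\Gamma$ on~$V$. Here the counting argument pays for the whole cost of gluing. The reason is that we can count the pieces into which the depots cut an optimal solution, instead of its components.

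\begin{theorem}\label{thm:graphic}
The graphic \mdtsp{} has a deterministic $3/2$-approximation algorithm that runs in $O(n^3)$ time for any number of depots.
\end{theorem}

\begin{proof}
Let $N=|V\setminus D|$, and call the components of $\Gamma-D$ \emph{cells}. Since $\Gamma$ is connected, every cell has a neighbour in~$D$. Let $F$ consist of a spanning tree of each cell, together with one edge of $\Gamma$ from each cell to a depot. Then $F$ is a connector and $c(F)=N$. The algorithm returns $F+J_F$, which takes $O(n^3)$ time by Lemma~\ref{lem:join}.

Let $A^*$ be an optimal solution. Replacing a pair by a shortest path in $\Gamma$ preserves the cost and all degree parities, and it does not disconnect any component. We may therefore assume that $A^*$ consists of edges of~$\Gamma$. Call the components of $(V,A^*)-D$ \emph{segments}, and let $s$ be their number. Every segment lies inside a cell. We prove two statements.

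\medskip\noindent
{\bf Claim 1.} $\opt\ge N+s$.

\smallskip\noindent
The segments are connected and partition the clients, so they contain at least $N-s$ edges of $A^*$ in total. A segment contains no depot and $(V,A^*)$ is even, so at least two edges of $A^*$ leave it. Each of these edges ends in a depot, and so it leaves only one segment. Hence $\opt\ge(N-s)+2s=N+s$.

\medskip\noindent
{\bf Claim 2.} Some set $R$ with $c(R)=s$ glues $A^*$ for~$F$.

\smallskip\noindent
Consider a cell with $j$ segments. Its spanning tree in $F$ stays connected when the segments are contracted, so it has $j-1$ edges that join the segments into a connected graph. We put these edges into~$R$, together with the edge of $F$ from the cell to a depot. Doing this for every cell gives $s$ edges, each of length~$1$. Each cell now lies in one component of $(V,A^*+R)$, together with the depot to which $F$ attaches it. Hence $R$ glues $A^*$ for~$F$.

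\medskip\noindent
By Lemma~\ref{lem:glue}~(ii) and the two claims,
\[
c(F)+c(J_F)\le N+\tfrac12\,\opt+s\le\tfrac32\,\opt .
\]
Shortcutting turns $F+J_F$ into a family of tours of no greater length.\qed
\end{proof}

\section{Conclusions}\label{sec:concl}

We showed that the metric \mdtsp{} can be approximated within a constant factor smaller than~$2$ in polynomial time, whatever the number of depots. The same holds in the presence of required edges or of depot fees. For graphic metrics we reached the ratio $3/2$ of Christofides and Serdyukov.

We have not reached $3/2$ for general metrics, and this is the main remaining question. By Corollary~\ref{cor:long}, the difficult instances are those in which a constant fraction of the optimum lies on the longest edges of its tours. Our connector is built without any information about these tours. A linear programming relaxation that assigns clients to depots might supply such information.

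Our algorithms repair parities only by adding edges. Dabrowski et al.~\cite{DGHP16} also allow edges of the $T$-join to be deleted, provided that connectivity is kept. With many depots, a forest edge can be deleted whenever the part that it cuts off has a depot nearby. It would be interesting to know whether such deletions lead to a better ratio.

Finally, with a single depot the graphic case has ratio $7/5$~\cite{SV14}. We ask whether this ratio can be achieved in polynomial time for any number of depots.

\end{document}
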